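\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Real zeros of a sum of square roots]{On the number of real zeros of a sum of square roots of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{sums of radicals, fewnomials, real zeros, maximum principle}
\subjclass[2020]{Primary 14P15; Secondary 26C10, 31A05}

\begin{abstract}
We prove that a non-zero linear combination of the square roots of $n$ positive polynomials of degree at most $d$ has at most $(n-1)(nd+1)$ real zeros, counted with multiplicity. The known bound was cubic in $n$. The same argument gives quadratic bounds for arbitrary half-integer exponents, whatever their size, and for sums of square roots on real algebraic curves. Instead of Wronskians and Rolle's theorem, it uses the maximum principle for a quadratic expression in Abelian integrals.
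\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

Functions of the form
\begin{equation}\label{eq:sqrt}
f=c_1\sqrt{P_1}+\dots+c_n\sqrt{P_n},
\end{equation}
where the $c_i$ are real and the $P_i$ are positive polynomials of degree at most $d$, arise whenever one compares sums of Euclidean distances along a curve. Eliminating the roots leads to a polynomial of degree exponential in $n$. In the spirit of fewnomial theory \cite{Kh}, one expects far fewer \emph{real} zeros.

Binyamini, Kiro, Logunov, Novikov and Zakharov \cite{BKLNZ} recently confirmed this expectation. For $d=2$ they proved the bound $2n$, answering a question of N.~Alon. For general $d$ they obtained the bound $4n^3d+n$, by applying Rolle's theorem to a chain of Wronskians. This method goes back to Voorhoeve and van der Poorten \cite{VP}, and Koiran, Portier and Tavenas \cite{KPT} used it for sums of products of powers. It passes through $n$ Wronskians, each of which may have of the order of $n^2d$ zeros, and for this reason its outcome is cubic in $n$.

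On the other hand, the multiplicity of a \emph{single} zero of \eqref{eq:sqrt} is controlled by the last Wronskian alone. Kayal and Saha \cite{KS} showed in this way that it is $O(n^2d)$. The purpose of this note is to prove that a bound of this order holds for all the real zeros taken together. We work with the following class of functions.

\begin{definition}{\rm
A \emph{radical} on an open interval $I\subset\bR$ is a continuous function $I\to\bR\setminus\{0\}$ whose square is a rational function. For two radicals $g,h$, let $\Sigma(g,h)\subset\bC P^1$ be the set of zeros and poles of $h^2/g^2$. We write $s(g,h)$ for the number of points of $\Sigma(g,h)$ in the closed upper half-plane, $\infty$ included. The orders of these zeros and poles play no role.}
\end{definition}

Denote by $Z_I(f)$ the number of zeros of $f$ in $I$, counted with multiplicity. Our main result is as follows.

\begin{theorem}\label{thm:main}
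Let $f_1,\dots,f_n$ be radicals on $I$ whose sum $f$ does not vanish identically. Then
$$Z_I(f)\le n-1+2\sum_{i<j}s(f_i,f_j).$$
\end{theorem}

For the sums \eqref{eq:sqrt}, this removes a factor $n$ from the bound of \cite{BKLNZ}.

\begin{corollary}\label{cor:sqrt}
Let $f\not\equiv0$ be given by \eqref{eq:sqrt}, with $\deg P_i\le d$. If the $P_i$ are positive on $\bR$, then
$$Z_\bR(f)\le(n-1)(nd+1).$$
If they are only positive on an open interval $I$, then $Z_I(f)\le(n-1)(2nd+1)$.
\end{corollary}

The linear dependence on $d$ cannot be improved, see Section~\ref{sec:final}. Since Theorem~\ref{thm:main} ignores the orders of zeros and poles, it also gives bounds of fewnomial type.

\begin{corollary}\label{cor:powers}
Let $P_1,P_2,\dots$ be real polynomials of degree at most $d$ which are positive on $I$. Assume that the coefficients below are real, that all exponents belong to $\frac12\bZ$, and that $f\not\equiv0$.
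\begin{itemize}
\item If $f=\sum_{i=1}^nc_iP_i^{\alpha_i}$, then $Z_I(f)\le(n-1)\big(n(2d+1)+1\big)$.
\item If $f=\sum_{i=1}^nc_i\prod_{l=1}^mP_l^{\alpha_{il}}$, then $Z_I(f)\le(n-1)\big(n(md+1)+1\big)$.
\end{itemize}
\end{corollary}

The earlier bounds for these two families are $4n^3d+n$ and $O(n^3md)$, see \cite{BKLNZ} and \cite{KPT}. They hold for all real exponents, whereas ours do not. In some special cases linear bounds are known: for powers of quadratics with a common exponent $\alpha\le-1/2$, see \cite{BKLNZ}, and for products of integer powers of two linear forms, see \cite{Av}.

Let us now replace the line by a compact connected Riemann surface $X$ of genus $g$ with an antiholomorphic involution, and $I$ by an open arc in the real locus of $X$. Radicals on $I$ and the sets $\Sigma(\cdot,\cdot)\subset X$ are defined as above, with meromorphic functions on $X$ in place of rational functions.

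\begin{theorem}\label{thm:curves}
Let $f_1,\dots,f_n$ be radicals on the arc $I\subset X$ whose sum $f$ does not vanish identically. Then
$$Z_I(f)\le n-1+2gn^2+2\sum_{i<j}\#\Sigma(f_i,f_j).$$
\end{theorem}

One application concerns the Coulomb potential $V(x)=\sum_{i=1}^nq_i/|x-a_i|$ of $n$ point charges in $\bR^3$. Its restrictions to lines were considered in \cite{GNS,BKLNZ} in connection with Maxwell's problem.

\begin{corollary}\label{cor:coulomb}
Let $I\subset\bR^3\setminus\{a_1,\dots,a_n\}$ be an open arc of non-singular points of an irreducible real algebraic curve of degree $\delta$ and geometric genus $g$. If $V$ is not constant on $I$, then it takes each value at most $n+2g(n+1)^2+4\delta n(n+1)$ times on $I$.
\end{corollary}

We finish the introduction with the idea of the proof. To the zeros of $f$ we attach a linear family of $n\times n$ matrices $B$ of Abelian integrals, with one real parameter for each zero. The derivative of $B$ has rank one, which makes $u=\operatorname{tr}\big((\im B)^2\big)$ subharmonic. If there are enough zeros, we can choose the parameters so that $u$ is single-valued and continuous. Here we use the classical device of making periods real. The equation $f=0$ forces $u$ to vanish on the segment containing the zeros, and the maximum principle then gives a contradiction. The maximum principle is also the main tool of \cite{BKLNZ} in the case $d=2$. There it is applied to an extension of $f$ solving a linear elliptic equation, a construction specific to quadratics.

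All proofs are given in Section~\ref{sec:proofs}. In Section~\ref{sec:final} we describe what remains open.

\section{Proofs}\label{sec:proofs}

We start with a reduction which applies to both theorems.

\begin{remark}\label{rem:indep}{\rm
We may assume that $f_1,\dots,f_n$ are linearly independent. Indeed, $f$ is a linear combination, with non-zero real coefficients, of a linearly independent subfamily. Multiplying the $f_i$ by non-zero constants does not change the sets $\Sigma(f_i,f_j)$, and discarding terms does not increase our bounds.}
\end{remark}

Let us set up the notation for the proof of Theorem~\ref{thm:main}. Let $x_1<\dots<x_N$ be any zeros of $f$ in $I$, with multiplicities $m_1,\dots,m_N$. We have to bound $K=m_1+\dots+m_N$. Put
$$J=[x_1,x_N],\qquad\Omega=\bC P^1\setminus J,\qquad\Sigma_{ij}=\Sigma(f_i,f_j),\qquad\Sigma=\bigcup_{i<j}\Sigma_{ij}.$$
The finite set $\Sigma$ is invariant under conjugation and disjoint from $I$. Fix a base point $x_*\in I\setminus J$. Fix also an open rectangle $U\supset J\cup\{x_*\}$, symmetric about $\bR$ and with $U\cap\bR\subset I$, to which all the $f_i$ extend holomorphically and without zeros. A meromorphic function on $U$ is called \emph{real} if it is real on $U\cap\bR$ outside its poles.

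Consider the real vector space
$$M=\Big\{\mu=\frac{Q(z)}{\prod_k(z-x_k)^{m_k}}\ :\ Q\in\bR[z],\ \deg Q<K\Big\}$$
of dimension $K$. For every $\mu\in M$, the product $\mu f$ is holomorphic in $U$. Let $M_0\subset M$ be the subspace given by
\begin{equation}\label{eq:res}
\sum_{k=1}^N\Res_{x_k}(\mu f_i)=0,\qquad i=1,\dots,n.
\end{equation}
The left-hand sides are real and add up to zero. Hence $\dim M_0\ge K-(n-1)$.

For $\mu\in M_0$, let $r_i$ be the sum of the principal parts of $\mu f_i$ at $x_1,\dots,x_N$. This is a real rational function. By \eqref{eq:res} it is $O(z^{-2})$ at infinity, so the differential $r_i\,dz$ is holomorphic on all of $\Omega$. For $1\le i,j\le n$, define the germs at $x_*$
\begin{equation}\label{eq:B}
B_{ij}(z)=\int_{x_*}^z r_i\,\frac{f_j}{f_i}\,dz,\qquad u=\sum_{i,j=1}^n\im B_{ij}\cdot\im B_{ji}.
\end{equation}
The $B_{ij}$ depend linearly on $\mu$ and are real on the real axis near $x_*$. They continue analytically along every path in $\Omega\setminus\Sigma$.

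\begin{lemma}\label{lem:single}
There is a subspace $M_1\subset M_0$ of codimension at most $2\sum_{i<j}s(f_i,f_j)$ with the following property. For every $\mu\in M_1$, the function $u$ is single-valued on $\Omega\setminus\Sigma$ and extends continuously to $\Omega$.
\end{lemma}

\begin{proof}
Join $x_*$ to each point $p\in\Sigma$ of the closed upper half-plane by a simple arc $\sigma_p$ whose interior lies in the open upper half-plane. We choose these arcs so that they meet only at $x_*$. For $p\in\Sigma$ in the open lower half-plane, let $\sigma_p$ be the mirror image of $\sigma_{\bar p}$. Let $\ell_p$ be the loop which follows $\sigma_p$, turns once around $p$ and comes back. Since $\Omega$ is simply connected, the loops $\ell_p$ generate $\pi_1(\Omega\setminus\Sigma,x_*)$.

Fix an ordered pair $(i,j)$ and a point $p\in\Sigma$, and continue $B_{ij}$ along $\sigma_p$. If $p\notin\Sigma_{ij}$, and in particular if $i=j$, the result is holomorphic at $p$. Suppose now that $p\in\Sigma_{ij}$. Use the local coordinate $\zeta=z-p$, or $\zeta=1/z$ if $p=\infty$. Then $f_j/f_i$ equals $\zeta^e$ times a holomorphic unit, where $e\in\frac12\bZ\setminus\{0\}$. Termwise integration gives
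\begin{equation}\label{eq:local}
B_{ij}=\begin{cases}
b+\zeta^{e+1}\varphi(\zeta),&\text{if $e$ is not a negative integer},\\[2pt]
\dfrac{b}{2\pi\sqrt{-1}}\log\zeta+\zeta^{e+1}\varphi(\zeta),&\text{if $e$ is a negative integer}.
\end{cases}
\end{equation}
Here $\varphi$ is holomorphic at $0$, and the complex number $b=b_{ij}(p)$ depends $\bR$-linearly on $\mu$.

Define $M_1$ by the equations
\begin{equation}\label{eq:real}
\im b_{ij}(p)=0,\qquad i\ne j,\quad p\in\Sigma_{ij}.
\end{equation}
For non-real $p$, the reflection principle gives $b_{ij}(\bar p)=\pm\overline{b_{ij}(p)}$. It is therefore enough to impose \eqref{eq:real} in the closed upper half-plane. This amounts to $2\sum_{i<j}s(f_i,f_j)$ real linear equations.

Let $\mu\in M_1$. By \eqref{eq:local}, continuation along $\ell_p$ replaces $B_{ij}$ by $2b-B_{ij}$ if $e\notin\bZ$, and by $B_{ij}$ or $B_{ij}+b$ if $e\in\bZ$. As $b$ is real, $\im B_{ij}$ gets multiplied by $(-1)^{2e}$. The exponent attached to the pair $(j,i)$ is $-e$, so $\im B_{ji}$ gets multiplied by the same sign. Hence every product $\im B_{ij}\cdot\im B_{ji}$ is invariant under all the loops $\ell_p$, and is single-valued.

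It remains to check continuity of this product at a point $p\in\Sigma_{ij}$. Exchanging $i$ and $j$ if necessary, assume that $e>0$. By \eqref{eq:local} and \eqref{eq:real},
$$\im B_{ij}=O\big(|\zeta|^{1+e}\big),\qquad\im B_{ji}=O\big(|\zeta|^{1-e}+\big|\log|\zeta|\big|\big).$$
Thus the product tends to $0$ at $p$.
\end{proof}

\begin{lemma}\label{lem:sub}
For $\mu\in M_1$, the function $u$ is subharmonic on $\Omega$. If $u$ is constant, then $\mu=0$.
\end{lemma}

\begin{proof}
Continue the functions $g_i=f_i/f_1$ and $B_{ij}$ along a common path to a finite point of $\Omega\setminus\Sigma$. There we have $B_{ij}'=r_ig_j/g_i$. For any holomorphic functions $A$ and $B$, one has $\Delta(\im A\cdot\im B)=2\re\big(A'\,\overline{B'}\big)$. Therefore
\begin{equation}\label{eq:lap}
\Delta u=2\re\sum_{i,j}r_i\frac{g_j}{g_i}\cdot\overline{r_j}\,\frac{\overline{g_i}}{\overline{g_j}}
=2\,\Big|\sum_{i=1}^nr_i\,\frac{\overline{g_i}}{g_i}\Big|^2\ge0.
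\end{equation}
So $u$ is subharmonic outside a finite set. Being continuous, it is subharmonic on $\Omega$, since finite sets are removable for locally bounded subharmonic functions, see \cite[\S3.6]{Ra}.

Assume that $u$ is constant. Near $x_*$ we have $\overline{f_i(z)}=f_i(\bar z)$. By \eqref{eq:lap}, the holomorphic function of two variables
$$(z,w)\longmapsto\sum_{i=1}^n\frac{r_i(z)}{f_i(z)}\,f_i(w)$$
vanishes for $w=\bar z$, and hence vanishes identically near $(x_*,x_*)$. The $f_i$ are linearly independent by Remark~\ref{rem:indep}, so all the $r_i$ are zero. Thus $\mu f_1$ has no poles at the points $x_k$, and neither has $\mu$. This means that $\mu=0$.
\end{proof}

The next lemma is the step which relies on the $x_k$ being real zeros of $f$.

\begin{lemma}\label{lem:boundary}
For $\mu\in M_1$, the function $u$ tends to $0$ at every point of $J$.
\end{lemma}

\begin{proof}
By the definition of $r_i$, we have $r_i/f_i=\mu+\rho_i$, where $\rho_i$ is real and holomorphic in $U$. On $U\setminus J$ we can thus write
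$$B_{ij}=C_j+A_{ij},\qquad C_j=\int_{x_*}^z\mu f_j\,dz,\qquad A_{ij}=\int_{x_*}^z\rho_if_j\,dz.$$
The $C_j$ are single-valued on $U\setminus J$ by \eqref{eq:res}. The functions $A_{ij}$, as well as the sums
$$C=\sum_jC_j=\int_{x_*}^z\mu f\,dz,\qquad A_i=\sum_jA_{ij}=\int_{x_*}^z\rho_if\,dz,$$
are real and holomorphic in the whole of $U$. In particular, their imaginary parts tend to $0$ on $J$. Expanding \eqref{eq:B}, we get
$$u=(\im C)^2+2\sum_i\im C_i\cdot\im A_i+\sum_{i,j}\im A_{ij}\cdot\im A_{ji}.$$
Only the middle sum needs attention. Near a point of $J$ other than $x_1,\dots,x_N$, the functions $C_i$ are bounded, so this sum tends to $0$. Near $x_k$ we have $C_i=O(|z-x_k|^{-m_k})$. On the other hand, $A_i(x_k)$ is real and $A_i'=\rho_if$ vanishes at $x_k$ to order at least $m_k$. Hence $\im A_i=O(|z-x_k|^{m_k+1})$, and the middle sum is $O(|z-x_k|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
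Let $\mu\in M_1$. By Lemmas~\ref{lem:single} and~\ref{lem:boundary}, setting $u=0$ on $J$ makes $u$ continuous on $\bC P^1$. We also have $u(x_*)=0$, and $x_*\in\Omega$. Consequently, whether the maximum of $u$ is positive or zero, it is attained in $\Omega$. Since $u$ is subharmonic on the connected set $\Omega$, it is constant, and Lemma~\ref{lem:sub} gives $\mu=0$. We conclude that
$$0=\dim M_1\ge K-(n-1)-2\sum_{i<j}s(f_i,f_j).$$
The finite set of zeros $x_1,\dots,x_N$ was arbitrary, so the theorem follows.
\end{proof}

\begin{remark}{\rm
For $f_i=c_ix^{a_i}$ with distinct $a_i\in\bZ$ and $I=(0,\infty)$, the equations \eqref{eq:real} follow from \eqref{eq:res}. Indeed, $dB_{ij}$ is then a real rational differential whose residues on $J$ add up to zero. It is holomorphic at one of the points $0,\infty$, so it has no residue at the other, and $B_{ij}$ is real on the real axis outside $J$. In this case $M_1=M_0$, and the proof returns Descartes' bound $n-1$.}
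\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:sqrt}]
Discard the terms with $c_i=0$, and put $f_i=c_i\sqrt{P_i}$ and $d_i=\deg P_i$. The finite points of $\Sigma_{ij}$ are roots of $P_iP_j$, and $\infty\in\Sigma_{ij}$ only if $d_i\ne d_j$. Hence $s(f_i,f_j)\le2d$, and Theorem~\ref{thm:main} gives the second bound.

If the $P_i$ are positive on $\bR$, then the $d_i$ are even and $P_iP_j$ has at most $(d_i+d_j)/2$ roots in the closed upper half-plane. This number is at most $d$, and at most $d-1$ when $d_i\neq d_j$. Thus $s(f_i,f_j)\le d$, which gives the first bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:powers}]
The non-zero terms are radicals on $I$. Counting the roots of the polynomials involved together with $\infty$, we get $s(f_i,f_j)\le2d+1$ in the first case and $s(f_i,f_j)\le md+1$ in the second. It remains to apply Theorem~\ref{thm:main}.
\end{proof}

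\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Take finitely many zeros of $f$, of total multiplicity $K$. Let $J\subset I$ be the smallest closed arc containing them, let $x_*\in I\setminus J$, and put $\Omega=X\setminus J$. Complexifying a real-analytic parametrization of $I$, we obtain a holomorphic coordinate $z$, real on $I$, which identifies a neighbourhood of $J\cup\{x_*\}$ with a rectangle $U$ as above. Define $M$ and $M_0$ in this coordinate. The proof of Theorem~\ref{thm:main} requires two changes.

First, we replace $r_i\,dz$ by a meromorphic differential $\omega_i$ on $X$ which is holomorphic on $\Omega$ and such that $\omega_i-\mu f_i\,dz$ is holomorphic in $U$. On a compact Riemann surface, a differential with prescribed principal parts exists if and only if their residues add up to zero, see \cite[\S18]{Fo}. This is guaranteed by \eqref{eq:res}. We choose $\omega_i$ to depend $\bR$-linearly on $\mu\in M_0$. After averaging it with its conjugate under the involution, we may assume that it is real. We then put $B_{ij}=\int_{x_*}(f_j/f_i)\,\omega_i$.

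Second, the group $\pi_1(\Omega\setminus\Sigma,x_*)$ is now generated by suitable loops $\ell_p$, $p\in\Sigma$, together with $2g$ further loops. We impose \eqref{eq:real} at all points of $\Sigma_{ij}$, which makes $2\sum_{i<j}\#\Sigma_{ij}$ equations. Along each of the further loops, $f_j/f_i$ and $f_i/f_j$ are multiplied by a common sign $\varepsilon$. So $B_{ij}$ becomes $\varepsilon B_{ij}+b$, where $b$ depends $\bR$-linearly on $\mu$. We require each such $b$ to be real, which makes $2gn^2$ more equations.

On the subspace $M_1$ defined by all these equations, the proofs of Lemmas~\ref{lem:single}--\ref{lem:boundary} apply unchanged, with $\omega_i=r_i\,dz$ in local coordinates. Since $X$ is compact and $\Omega$ is connected, the maximum principle again gives $M_1=0$. The bound on $K$ follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coulomb}]
Let $X$ be the normalization of the complex projective closure of the curve. For $c\in\bR$, the function $V-c$ is a sum of at most $n+1$ radicals on $I$. The square of the ratio of any two of them is a quotient of two quadratic forms in the homogeneous coordinates. It therefore has at most $2\delta$ zeros and at most $2\delta$ poles on $X$. Now apply Theorem~\ref{thm:curves}.
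\end{proof}

\section{Final remarks}\label{sec:final}

We close with three problems which the above results do not solve.

\smallskip
\noindent
{\bf 1.} We have not determined the true order of growth in $n$. As recalled in \cite{BKLNZ}, some non-trivial linear combination of the functions $\sqrt{y^2+k^2}$, $1\le k\le n$, vanishes at $y=\pm1,\dots,\pm(n-1)$. For even $d$, substitute $y=nT_{d/2}(x)$, where $T_{d/2}$ is the Chebyshev polynomial. This gives a sum \eqref{eq:sqrt} with at least $(n-1)d$ real zeros. So, for polynomials positive on $\bR$, the maximal number of zeros lies between $(n-1)d$ and $(n-1)(nd+1)$. For $d=2$ it is linear in $n$ by \cite{BKLNZ}. Is it still linear for $d=4$?

\smallskip
\noindent
{\bf 2.} The exponents are required to be half-integers only in Lemma~\ref{lem:single}, where the monodromy of $f_j/f_i$ has to be real. Does Corollary~\ref{cor:powers} hold, up to a constant factor, for all real exponents? For $P_1=x$ and $P_2=1-x$, a positive answer would give a quadratic bound for the number of isolated positive common zeros of a trinomial and an $n$-nomial in two variables. The known bound for that problem is cubic, see \cite{LRW,KPT,ET}.

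\smallskip
\noindent
{\bf 3.} In the case of monomials, the equations \eqref{eq:real} turned out to be redundant. It would be interesting to find their rank on $M_0$ in general. Any upper bound $R$ for this rank gives $Z_I(f)\le n-1+R$.

\begin{thebibliography}{BKLNZ}

\bibitem[Av]{Av} Avenda\~no, M., {\em The number of roots of a lacunary bivariate polynomial on a line}, J. Symbolic Comput. {\bf 44} (2009), 1280--1284.

\bibitem[BKLNZ]{BKLNZ} Binyamini, G., Kiro, A., Logunov, A., Novikov, D., Zakharov, D., {\em Estimating the number of real zeros of linear combinations of radicals of polynomials}, arXiv:2609.02871.

\bibitem[ET]{ET} El Hilany, B., Tavenas, S., {\em Improved fewnomial upper bounds from Wronskians and dessins d'enfant}, arXiv:2409.01651.

\bibitem[Fo]{Fo} Forster, O., Lectures on Riemann surfaces, Graduate Texts in Mathematics 81, Springer, New York, 1981.

\bibitem[GNS]{GNS} Gabrielov, A., Novikov, D., Shapiro, B., {\em Mystery of point charges}, Proc. London Math. Soc. (3) {\bf 95} (2007), 443--472.

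\bibitem[KS]{KS} Kayal, N., Saha, C., {\em On the sum of square roots of polynomials and related problems}, ACM Trans. Comput. Theory {\bf 4} (2012), no.~4, Article 9.

\bibitem[Kh]{Kh} Khovanskii, A.~G., Fewnomials, Translations of Mathematical Monographs 88, AMS, Providence, RI, 1991.

\bibitem[KPT]{KPT} Koiran, P., Portier, N., Tavenas, S., {\em A Wronskian approach to the real $\tau$-conjecture}, J. Symbolic Comput. {\bf 68} (2015), 195--214.

\bibitem[LRW]{LRW} Li, T.-Y., Rojas, J.~M., Wang, X., {\em Counting real connected components of trinomial curve intersections and $m$-nomial hypersurfaces}, Discrete Comput. Geom. {\bf 30} (2003), 379--414.

\bibitem[Ra]{Ra} Ransford, T., Potential theory in the complex plane, London Mathematical Society Student Texts 28, Cambridge University Press, Cambridge, 1995.

\bibitem[VP]{VP} Voorhoeve, M., van der Poorten, A.~J., {\em Wronskian determinants and the zeros of certain functions}, Indag. Math. {\bf 37} (1975), 417--424.

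\end{thebibliography}
\end{document}
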